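\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\xhdr}[1]{\paragraph{#1.}}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\inF}{\mathrm{in}_F}
\newcommand{\outF}{\mathrm{out}_F}

\begin{document}
\title{The Optimal Approximation Ratio for Trading Durable Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study barter markets for durable goods, in which an item that was received in one trading cycle can be traded away in a later one. Oren and Roth gave a strategyproof polynomial-time mechanism that approximates the maximum number of exchanges within a factor of $l$, the largest number of items that an agent demands. They also showed that deterministic strategyproof mechanisms cannot beat $(l+1)/2$ and that the optimization problem is APX-hard.

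We close both gaps. For every $l\ge2$, no strategyproof mechanism has a ratio below $l$, even if it is randomized and has unlimited running time. For every $l\ge 2$, it is also NP-hard to achieve a ratio below $l$, even if incentives are ignored. Thus the optimal ratio is exactly $l$ under either requirement. We also answer the question of Oren and Roth on Pareto efficiency: no strategyproof mechanism always returns a Pareto efficient execution.
\end{abstract}

\section{Introduction}
A book loses little of its value when it is read. A platform for swapping books can therefore pass one copy through many hands, and in principle it can serve many more requests than a platform that reallocates each copy once. To do so, it has to learn what its users own and want, and it has to plan a long sequence of exchanges. In this paper we ask how much of the potential gain can be guaranteed in the face of these two obstacles. We show that in the worst case either obstacle alone eliminates all of it.

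\xhdr{A Model of Durable Goods}
We use the model of Oren and Roth \cite{OR}. Each agent $i$ owns a set of items $S_i$ and demands a set of items $D_i$, and both sets are private. Items are traded in cycles, where each participant gives away an item that he holds and gets an item that he demands and has not had before. An \emph{execution} is a sequence of such cycles. The utility of an agent is the number of items that he receives, and the social welfare is the total number of exchanges. An execution is \emph{static} if no item moves twice. We write $l$ for an upper bound on the sizes of the demand sets.

The following example underlies our constructions. Agent $o$ owns an item $z$ and demands an item $x_1$. For $1\le i\le R$, agent $a_i$ owns $x_i$ and demands $z$, and if $i<R$ he also demands $x_{i+1}$. The best static execution is a single cycle with $R+1$ exchanges. A dynamic execution can instead pass $z$ down the line: $o$ swaps with $a_1$, then $a_1$ swaps with $a_2$, and so on, for a total of $2R$ exchanges. We call an item like $z$ a \emph{token}. If $l-1$ such lines advance together and share their tokens, then almost every agent receives $l$ items instead of one.

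\xhdr{Our Results}
The main theorem of Oren and Roth \cite[Theorem 1.1]{OR} states that there is a deterministic, strategyproof, polynomial-time mechanism that returns an optimal static execution and has approximation ratio $l$. They proved a lower bound of $(l+1)/2$ for deterministic strategyproof mechanisms. For polynomial-time algorithms they proved hardness within a small constant, and they asked to close the gap between this constant and $l$. We determine both ratios exactly.

\begin{theorem}\label{thm:main}
For every $l\geq 2$ and every $\alpha<l$, the following hold for the instances in which each agent demands at most $l$ items.
\begin{enumerate}
\item No strategyproof mechanism has approximation ratio $\alpha$. This includes randomized mechanisms that are only strategyproof in expectation, with no limit on the running time.
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has approximation ratio $\alpha$.
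\end{enumerate}
Hence the optimal ratio is exactly $l$ for strategyproof mechanisms and, unless $\mathrm P=\mathrm{NP}$, for polynomial-time algorithms.
\end{theorem}

The deterministic lower bound of \cite{OR} offers the mechanism a huge cycle that it must execute. A randomized mechanism only has to execute that cycle with probability $1/\alpha$, and it can use the remaining probability to compensate the agent who could have hidden it. We overcome this by building a market in which many agents need compensation and only a few can get it in any one execution. The market consists of independent random modules. Each module contains lines of geometrically increasing lengths, and one agent in each line can cut off all the longer lines by withholding an item. The tokens are released in an order that lets these agents receive only $l-1$ tokens in total. It follows that a typical agent in the longest usable line cannot expect much more than one item.

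The computational lower bound rests on a different feature of tokens. A static execution may use any collection of disjoint cycles, whereas a token has to follow a single path, and long directed paths are hard to find.

The first part of Theorem \ref{thm:main} uses agents who withhold an item that they own, so we also consider the case in which the supply sets are public. There we prove a lower bound of $l-1$ for randomized mechanisms and a tight lower bound of $l$ for deterministic mechanisms when $l\ge3$. In fact, any deterministic mechanism that beats $l$ allows some agent to multiply his utility by $l-1$. Up to this factor, even exact welfare maximization is strategyproof when the supply sets are public.

Finally, Oren and Roth asked whether some strategyproof mechanism always returns a Pareto efficient execution. The answer is negative.

\begin{theorem}\label{thm:pareto}
No strategyproof mechanism, deterministic or randomized, always returns a Pareto efficient execution. This holds already for eight agents, $l=3$ and public supply sets.
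\end{theorem}

\xhdr{Related Literature}
The closest work is \cite{OR}, and we know of no later improvement of its bounds. We take from it the model and the matching upper bound. In the proof of Theorem \ref{thm:det} we also use its idea of attaching a long dormant path to an agent.

Static exchange goes back to Shapley and Scarf \cite{SS}. When agents only distinguish between wanted and unwanted items, Abraham et al.\ \cite{ABS}, Abbassi et al.\ \cite{AHM} and Emek and Shpiro \cite{ES} study the limitations caused by a bound on the length of the cycles. We impose no such bound, and our limitations come only from trading an item more than once. Manjunath and Westkamp \cite{MW} give a strategyproof, individually rational and Pareto efficient mechanism for a static market with multiple items per agent and similarly coarse preferences. Theorem \ref{thm:pareto} shows that these properties become incompatible in the dynamic model. Proposition \ref{prop:opt} adapts the observation of Hatfield \cite{Hat} that welfare maximization with consistent tie-breaking is strategyproof for $0/1$ utilities.

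Our reduction starts from the directed two disjoint paths problem of Fortune et al.\ \cite{FHW}. Chaining copies of this problem to create a gap is an idea of Bj\"orklund et al.\ \cite{BHK}, who used it for the longest directed path problem. Caragiannis et al.\ \cite{CGHZ} recently derived hardness for kidney exchange with dual donors from the latter problem. Our distribution over modules is a version of the equal-revenue distribution from auction theory. Cembrano et al.\ \cite{CKKM} study agents who withhold items in independence systems, and they turn approximately strategyproof mechanisms into strategyproof ones by discarding items at random. Their method does not apply here, since a single exchange cannot be discarded from a cycle.

\xhdr{Paper Outline}
Section \ref{sec:model} defines the model. Section \ref{sec:sp} introduces token networks and proves the lower bounds for strategyproof mechanisms. Section \ref{sec:further} treats Pareto efficiency and computational hardness. The proof of Theorem \ref{thm:det} is in the appendix.

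\section{Model}\label{sec:model}
An instance $\G$ has a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has a supply set $S_i\subseteq M$ and a demand set $D_i\subseteq M\setminus S_i$, and the supply sets are pairwise disjoint. An item may belong to no supply set, in which case it cannot be traded.\footnote{Such inputs arise whenever an agent withholds an item that somebody demands, and the mechanism of \cite{OR} handles them with the same guarantee. We use them only for the first part of Theorem \ref{thm:main}.} We denote by $\I_l$ the set of instances with $|D_i|\le l$ for all $i$.

\begin{definition}[Execution]
Initially agent $i$ holds $S_i$. A \emph{cycle step} $(i_1,j_1,\dots,i_k,j_k,i_1)$ involves distinct agents $i_1,\dots,i_k$. For each $t$, the item $j_t$ is currently held by $i_{t+1}$ (where $i_{k+1}=i_1$), belongs to $D_{i_t}$, and has not been received by $i_t$ before. The step moves each $j_t$ to $i_t$. An \emph{execution} is a sequence of cycle steps.
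\end{definition}

The utility $u_i(r)$ is the number of items that agent $i$ receives in the execution $r$. The social welfare is $|r|=\sum_i u_i(r)$, and $\OPT(\G)$ is its maximum. We will use the following immediate facts throughout.

\begin{observation}
The number of items that an agent holds never changes. An item that only one agent demands moves at most once. An agent who demands only one item trades at most once, and he keeps the item that he receives.
\end{observation}

A mechanism $A$ for $\I_l$ maps each reported instance $\G\in\I_l$ to a possibly random execution $A(\G)$ of it. It has approximation ratio $\alpha$ if $\alpha\cdot\E|A(\G)|\ge\OPT(\G)$ for all $\G\in \I_l$. It is \emph{strategyproof} if no agent can increase his expected utility by misreporting. Our lower bounds use only the following consequence: if $\G'$ is obtained from $\G$ by deleting one item from $S_i$ or from $D_i$, then
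\begin{equation}\label{eq:sp}
\E\,u_i(A(\G'))\le \E\,u_i(A(\G)).
\end{equation}
When the supply sets are \emph{public}, only demand sets can be misreported, and \eqref{eq:sp} is required only for deletions from $D_i$. The mechanism may depend on $l$, and all the instances that we present to it belong to $\I_l$.

\section{An Optimal Lower Bound for Strategyproof Mechanisms}\label{sec:sp}
We first describe a way to turn a directed graph into a market in which $w$ tokens travel along paths. We use it both here and in Section \ref{sec:hard}.

\subsection{Token Networks}
\begin{definition}[Network]
Let $w,T\ge1$. A \emph{network} is a directed graph $H$ whose vertices are divided into \emph{readers} and \emph{junctions}. Each reader has a \emph{level} in $\{1,\dots,T\}$, and has in-degree at most one or out-degree at most one. There are $w$ designated junctions $o_1,\dots,o_w$ of in-degree zero, called \emph{sources}.
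\end{definition}

The market $\G(H)$ is defined as follows.
\begin{enumerate}
\item Expand each junction $v$ of out-degree $d$ into a path $v^0\to v^1\to\dots\to v^d$. The arcs that entered $v$ now enter $v^0$, and the $j$th arc that left $v$ now leaves $v^j$.
\item Each vertex of the expanded graph is an agent. Each arc is an item, which is owned by its head and demanded by its tail.
\item There are additional items $z_{k,t}$ for $1\le k\le w$ and $1\le t\le T$, called \emph{tokens}. The token $z_{k,1}$ is owned by $o_k^0$. For $t\ge2$, the token $z_{k,t}$ is owned by a new agent $e_{k,t}$, its \emph{keeper}, whose only demand is $z_{k,t-1}$.
\item A reader of level $t$ also demands $z_{1,t},\dots,z_{w,t}$.
\end{enumerate}
An agent who is not a reader demands at most two items. A reader of out-degree $d$ demands $w+d$ items.

Fix an execution. At any time, let $F$ be the set of arcs of $H$ that have moved so far, and let $\inF(v)$ and $\outF(v)$ count the arcs of $F$ that enter and leave $v$. The set $F$ only grows. The first lemma says that it behaves like a flow that ends at the readers who hold tokens.

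\begin{lemma}\label{lem:flow}
At any time, $\outF(v)\le1$ for every vertex $v$. If $v$ is a junction other than a source, then $\inF(v)=\outF(v)$. If $v$ is a reader, then $\inF(v)-\outF(v)$ is the number of tokens that he holds. Each reader receives at most $w+1$ items, and every other agent receives at most one.
\end{lemma}
\begin{proof}
An arc is demanded only by its tail, so it moves at most once. Keepers and the agents $v^0$ have at most one demand. An agent $v^j$ with $j\ge1$ owns one item and cannot pass on an arc that he receives. Hence all these agents trade at most once.

Consider a vertex of the expanded graph other than $o_1^0,\dots,o_w^0$. He initially holds exactly his incoming arcs. So the number of these that have moved equals the number of outgoing arcs that he has received plus the number of tokens that he holds. For a reader this is the stated identity. It gives $\outF(v)\le\inF(v)$, so $\outF(v)\le1$ by the degree condition, and he receives at most one arc and $w$ tokens. For a junction, summing over $v^1,\dots,v^d$ shows that $\outF(v)$ is $1$ if the arc $(v^0,v^1)$ has moved and $0$ otherwise. If $v$ is not a source, the identity for $v^0$ gives the same value for $\inF(v)$.
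\end{proof}

The keepers force the tokens to be used in increasing order of level.

\begin{lemma}\label{lem:order}
Once $z_{k,t'}$ has moved, each $z_{k,t}$ with $t<t'$ is held by $e_{k,t+1}$ and never moves again. In particular, readers hold at most $w$ tokens at any time.
\end{lemma}
\begin{proof}
The keeper $e_{k,t'}$ can give away $z_{k,t'}$ only in a step in which he receives $z_{k,t'-1}$, which he then keeps. So $z_{k,t'-1}$ has moved as well, and the first statement follows by induction. Thus, for each $k$, at most one of $z_{k,1},\dots,z_{k,T}$ is held by a reader.
\end{proof}

Next we show that disjoint paths yield a dynamic execution with large welfare.

\begin{lemma}\label{lem:tour}
Let $P_1,\dots,P_w$ be vertex-disjoint paths in $H$, where $P_k$ starts at $o_k$. Suppose that $K$ readers are marked on each path, that the $j$th marked readers of all the paths have the same level $t_j$, and that $t_1\le\dots\le t_K$. Then $\OPT(\G(H))\ge (w+1)wK-w$.
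\end{lemma}
\begin{proof}
View $P_k$ as a path in the expanded graph. Call $o_k^0$ its $0$th marked vertex, and put $t_0=1$. We maintain the following invariant after stage $j$. The $j$th marked vertices hold the $w$ tokens of level $t_j$, one each. The agents after them on the paths have not traded, and the tokens of higher levels have not moved. This holds initially for $j=0$.

In stage $j+1$ we first advance each path. Let $a$ and $a'$ be its $j$th and $(j+1)$st marked vertices, and suppose that $a$ holds $z_{k,t_j}$. In one cycle, each agent from $a$ up to the predecessor of $a'$ takes his outgoing arc on the path, $a'$ takes $z_{k,t_{j+1}}$, and each keeper $e_{k,t}$ with $t_j<t\le t_{j+1}$ takes $z_{k,t-1}$. When all paths have advanced, the $w$ new readers rotate their tokens cyclically $w-1$ times. This restores the invariant, and each of these readers has now received all $w$ tokens of his level.

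In the end every marked reader has received $w$ tokens, and all but the last one on each path have also received an arc.
\end{proof}

\subsection{Randomized Mechanisms}\label{sec:rand}
We now prove the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rand}
For every $l\ge2$, a strategyproof mechanism for $\I_l$ has approximation ratio at least $l$.
\end{theorem}
\begin{proof}
Let $w=l-1$, and let $T\ge2$, $J$ and $R$ be integers that we will take to be large. For $1\le t\le T$ put
\[
R_t=R\,T^t,\qquad \Sigma=\sum_{\tau=1}^T R_\tau,\qquad \kappa=\Big(\sum_{\tau=1}^T 1/R_\tau\Big)^{-1},\qquad p_t=\kappa/R_t .
\]
The numbers $p_t$ form a probability distribution. Both $\kappa$ and $\Sigma$ are proportional to $R$.

A \emph{module} consists of two junctions, the \emph{gate} $g$ and the \emph{outlet} $g'$, and of $T$ \emph{lines} $L_1,\dots,L_T$. The line $L_t$ is a directed path of $R_t$ readers of level $t$. The gate has an arc to the first reader of every line, and the last reader of $L_1$ has an arc to the outlet. For each $t<T$ there is also an arc $s_t$, called a \emph{link}, from the last reader of $L_{t+1}$ to a chosen reader $c_t\in L_t$. See Figure \ref{fig:module}.

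\begin{figure}[t]
\centering
\begin{tikzpicture}[-latex,semithick,rd/.style={circle,draw,inner sep=2pt}]
\node[draw] (g) at (0,1.2) {$g$};
\node[draw] (out) at (7.5,0) {$g'$};
\foreach \i in {1,...,7} \node[rd] (u\i) at (\i+1,2.4) {};
\foreach \i in {1,...,5} \node[rd] (v\i) at (\i+1,1.2) {};
\foreach \i in {1,...,3} \node[rd] (w\i) at (\i+1,0) {};
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7} \draw (u\i)--(u\j);
\foreach \i/\j in {1/2,2/3,3/4,4/5} \draw (v\i)--(v\j);
\foreach \i/\j in {1/2,2/3} \draw (w\i)--(w\j);
\draw (g)--(u1); \draw (g)--(v1); \draw (g)--(w1); \draw (w3)--(out);
\draw[dashed] (u7)--node[below right]{$s_2$}(v3);
\draw[dashed] (v5)--node[below right]{$s_1$}(w2);
\node at (3.8,1.55) {$c_2$}; \node at (2.8,0.35) {$c_1$};
\node at (9,2.4) {$L_3$}; \node at (9,1.2) {$L_2$}; \node at (9,0) {$L_1$};
\end{tikzpicture}
\caption{A module with $T=3$ (line lengths are not to scale). Circles are readers and dashed arcs are links. By withholding $s_t$, agent $c_t$ turns all the lines above his own into dead ends.}
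\label{fig:module}
\end{figure}

Each module has a \emph{type} in $\{1,\dots,T\}$. In a module of type $T$ all links are present. In a module of type $t<T$ the link $s_t$ is withheld: it is deleted from the network and from the supply set of $c_t$, but the last reader of $L_{t+1}$ still demands it. Note that the resulting instance does not depend on which reader of $L_t$ was chosen as $c_t$.

The network has $J$ modules and $w$ sources, with an arc from every source and every outlet to every gate. Readers have out-degree at most one, so the market is in $\I_l$. The number $C$ of agents who are not readers depends only on $w$, $T$ and $J$. We draw a random instance $\G$ by making the following choices independently in each module: each $c_t$ is uniform in $L_t$, and the type is $t$ with probability $p_t$.

\begin{claim}\label{clm:opt}
$\E\,\OPT(\G)\ge lTJ\kappa-lw\Sigma-w$.
\end{claim}
\begin{proof}
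A module of type $t$ has a path from its gate to its outlet that traverses all of $L_t$ and then descends through the links $s_{t-1},\dots,s_1$. Mark the readers of $L_t$. Let $n_t$ be the number of modules of type $t$. Assign $\lfloor n_t/w\rfloor$ of them to each source, and join the paths of the modules of each source in increasing order of type. Lemma \ref{lem:tour} gives $\OPT(\G)\ge l\sum_t R_t(n_t-w)-w$. Finally, $\E[R_tn_t]=J\kappa$ for every $t$.
\end{proof}

The next claim holds for all executions and does not involve incentives.

\begin{claim}\label{clm:module}
Every execution of every instance above has the following properties.
\begin{enumerate}
\item[(a)] There are at most $w$ modules in which a reader of some line $L_\tau$ trades and $\tau$ exceeds the type of the module.
\item[(b)] In every module, $\sum_{t<T}u_{c_t}\le T-1+w$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix a module and a time. Since $\outF\le1$ everywhere and the module is acyclic, following the arcs of $F$ from the gate defines a unique path $P$, which we stop if it reaches the outlet. As $F$ grows, $P$ can only be extended.

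A reader who has traded gave away an arc in his first trade, so he has an incoming arc in $F$. Its tail is the gate or another reader who has traded. Tracing back to the gate, we see that every reader of the module who has traded lies on $P$, and that his only incoming arc in $F$ is the one on $P$. By Lemma \ref{lem:flow}, a reader of the module therefore holds a token if and only if he is the last vertex of $P$.

For (a), note that in a module of type $t$ no arc leaves $L_{t+1}\cup\dots\cup L_T$. If $P$ enters this set, then at the end of the execution it stops at a reader, who holds a token. By Lemma \ref{lem:order} this happens in at most $w$ modules.

For (b), each $c_t$ receives at most one arc, so it suffices to show that for each $k$ at most one $c_t$ receives $z_{k,t}$. Suppose that $c_t$ receives $z_{k,t}$ and $c_{t'}$ receives $z_{k,t'}$, where $t<t'$. Levels never increase along $P$, so $c_{t'}$ precedes $c_t$ on $P$. Each of them is the last vertex of $P$ just after he receives his token. Hence $z_{k,t}$ moves in a later step than $z_{k,t'}$, contradicting Lemma \ref{lem:order}.
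\end{proof}

We now combine this with strategyproofness.

\begin{claim}\label{clm:alg}
If $A$ is strategyproof, then $\E|A(\G)|\le J\kappa(T+4l)+lw\Sigma+C$.
\end{claim}
\begin{proof}
The agents who are not readers contribute at most $C$. By Claim \ref{clm:module}(a), the lines above the types of their modules contribute at most $lw\Sigma$. In a module of type $t$, the lines below $L_t$ have at most $R_t/(T-1)\le 2R_t/T$ readers. Their expected contribution per module is thus at most $\sum_t p_t\cdot 2lR_t/T=2l\kappa$.

It remains to bound the contribution of $L_t$ in a module of type $t$. Fix a module and condition on all the choices in the other modules. For $c=(c_1,\dots,c_{T-1})$, let $\G_t(c)$ be the instance in which this module has type $t$. Let $U_t$ be the average utility of the readers of $L_t$ in $A(\G_t(c))$, in expectation over $c$ and the randomness of $A$. The contribution in question is $\sum_t p_tR_tU_t=\kappa\sum_t U_t$.

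Let $t<T$. The instance $\G_t(c)$ does not depend on $c_t$, which is uniform in $L_t$. Moreover, $\G_t(c)$ is obtained from $\G_T(c)$ by deleting one item from the supply set of $c_t$. By \eqref{eq:sp},
\[
U_t=\E\,u_{c_t}(A(\G_t(c)))\le \E\,u_{c_t}(A(\G_T(c))).
\]
The execution on the right is the same for all $t$, so Claim \ref{clm:module}(b) gives $\sum_{t<T}U_t\le T-1+w$. Since $U_T\le l$, the contribution is at most $\kappa(T+2l)$ per module.
\end{proof}

If $A$ has ratio $\alpha$, then $\alpha\,\E|A(\G)|\ge\E\,\OPT(\G)$. By Claims \ref{clm:opt} and \ref{clm:alg},
\[
\alpha\ \ge\ \frac{lT-(lw\Sigma+w)/(J\kappa)}{T+4l+(lw\Sigma+C)/(J\kappa)} .
\]
Recall that $\Sigma/\kappa$ depends only on $T$, and that $C$ does not depend on $R$. Letting $R\to\infty$ and then $J\to\infty$ gives $\alpha\ge lT/(T+4l)$. Letting $T\to\infty$ gives $\alpha\ge l$.
\end{proof}

\subsection{Public Supply Sets}
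All the instances in the proof of Theorem \ref{thm:rand} have the same demand sets, so that theorem holds even when the demands are public. We now consider the opposite case. An agent can then only conceal a link by demanding it privately, and this takes up one of his $l$ demands.

\begin{proposition}\label{prop:public}
For every $l\ge2$, a strategyproof mechanism for $\I_l$ with public supply sets has approximation ratio at least $l-1$.
\end{proposition}
\begin{proof}
The case $l=2$ is trivial. For $l\ge3$, let $w=l-2$ and change the modules of Section \ref{sec:rand} as follows. The gate has an arc only to the first reader of $L_1$. The last reader of every line has an arc to the outlet. The link $s_t$ goes from $c_t$ to the first reader of $L_{t+1}$, and it is withheld by deleting it from the demand set of $c_t$. The readers of $L_t$ have level $T+1-t$. Readers now have in-degree at most one and out-degree at most two, so this is a network and its market is in $\I_l$.

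A module of type $t$ still has a path from its gate to its outlet that contains $L_t$. So Claim \ref{clm:opt} holds, with the modules of each source taken in decreasing order of type. The description of the path $P$ in Claim \ref{clm:module} is unchanged. The lines with index above the type cannot be reached from the gate, so their readers never trade, which gives (a). Levels still never increase along $P$, and the $c_t$ have distinct levels, so the proof of (b) applies. An instance of type $t$ again does not depend on $c_t$. Hence Claim \ref{clm:alg} and the final computation hold with $w+1=l-1$ in place of $l$.
\end{proof}

For deterministic mechanisms we recover the full bound in a stronger form. The proof is in Appendix \ref{app}.

\begin{theorem}\label{thm:det}
Let $l\ge3$, and let $A$ be a deterministic mechanism for $\I_l$ with approximation ratio $\alpha<l$. Then there is an instance in $\I_l$, with one item per agent, in which some agent receives one item if he is truthful and $l-1$ items if he omits one of his demands.
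\end{theorem}

Neither the factor $l-1$ nor the condition $l\ge3$ can be improved.

\begin{proposition}\label{prop:opt}
For $l\ge2$ and public supply sets, there is a deterministic mechanism for $\I_l$ that always returns an optimal execution and in which no misreport increases an agent's utility by a factor of more than $l-1$. For $l=2$ this mechanism is strategyproof.
\end{proposition}
\begin{proof}
Fix a linear order on sequences of cycles that does not depend on the reports and puts sequences with more exchanges first. Return the first sequence that is an execution of the reported instance. Let $r$ and $r'$ be the outcomes when agent $i$ reports $D_i$ and $D_i'$, respectively. As in \cite{OR}, receiving an item outside $D_i$ gives him negative utility, so assume that this does not happen in $r'$. Then $r'$ is an execution under both reports. If $r$ is as well, then $r=r'$. Otherwise $i$ receives an item of $D_i\setminus D_i'$ in $r$. In this case $u_i(r)\ge1$ and $u_i(r')\le|D_i\cap D_i'|\le l-1$.
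\end{proof}

\section{Further Limitations of Dynamic Executions}\label{sec:further}

\subsection{Pareto Efficiency and Strategyproofness}
An execution is \emph{Pareto efficient} if no execution gives every agent at least the same utility and some agent a higher one. Oren and Roth \cite{OR} showed that a strategyproof mechanism that always returns such an execution would have approximation ratio $\Omega(n)$. We show that there is no such mechanism. In our instance there are two agents, each of whom can receive two items only if the other settles for one. Either of them can escape the second role by hiding a demand.

\begin{proof}[Proof of Theorem \ref{thm:pareto}]
Consider the following instance $\G$.
\begin{center}
\begin{tabular}{c|c|c@{\qquad\qquad}c|c|c}
agent & owns & demands & agent & owns & demands\\ \hline
$a_1$ & $y_1$ & $z_1,x_1,s_1$ & $a_2$ & $y_2$ & $z_2,x_2,s_2$\\
$b_1$ & $p_1,x_2$ & $y_1$ & $b_2$ & $p_2,x_1$ & $y_2$\\
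$c_1$ & $s_1$ & $z_2$ & $c_2$ & $s_2$ & $z_1$\\
$v$ & $z_1,z_2$ & $q$ & $v'$ & $q$ & $p_1,p_2$
\end{tabular}
\end{center}
Every item other than $z_1$ and $z_2$ is demanded by only one agent. Hence $v'$ trades at most once, and so do $b_1,b_2,c_1,c_2$ and $v$, who have one demand each. Agent $a_i$ can trade again only after receiving $z_i$, and only by passing it to $c_{3-i}$. In particular, he receives at most two items. Since $v$ trades at most once, at most one of $z_1,z_2$ ever moves. Thus every execution $r$ of $\G$ satisfies
\begin{equation}\label{eq:three}
u_{a_1}(r)+u_{a_2}(r)\le3 .
\end{equation}

Let $\G_1$ be the instance in which $a_1$ does not report $s_1$. Now nobody demands the item of $c_1$, so $c_1$ never trades, and therefore $a_2$ receives at most one item. Consider the execution
\[
(a_1,z_1,v,q,v',p_1,b_1,y_1,a_1),\qquad (a_1,x_1,b_2,y_2,a_2,s_2,c_2,z_1,a_1).
\]
It gives two items to $a_1$ and one item to every other agent except $c_1$. So it gives every agent his maximum possible utility in $\G_1$. Consequently, every Pareto efficient execution of $\G_1$ gives $a_1$ two items.

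If $A$ is strategyproof and always Pareto efficient, then \eqref{eq:sp} yields $\E\,u_{a_1}(A(\G))\ge2$. By symmetry $\E\,u_{a_2}(A(\G))\ge2$, contradicting \eqref{eq:three}.
\end{proof}

With public supply sets the value $l=3$ is the smallest possible, by Proposition \ref{prop:opt}.

\subsection{Computational Hardness}\label{sec:hard}
We now prove the second part of Theorem \ref{thm:main}. We reduce from the following problem, which Fortune et al.\ \cite{FHW} proved to be NP-complete.

\begin{definition}[Two disjoint paths]
Given a directed graph $\Gamma$ and four distinct vertices $x,y,x',y'$, are there two vertex-disjoint directed paths, one from $x$ to $y$ and one from $x'$ to $y'$?
\end{definition}

\begin{theorem}\label{thm:hard}
For every $l\ge2$ and $\alpha<l$, it is NP-hard to approximate $\OPT$ within a factor of $\alpha$ on $\I_l$. If $l$ is unrestricted, it is NP-hard to approximate $\OPT$ within a factor of $m^{1/2-\delta}$, for every $\delta>0$.
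\end{theorem}
\begin{proof}
Let $w=l-1$, $T=1$ and $f=|V(\Gamma)|+|E(\Gamma)|+4$. For an integer $B\ge2$, put $R=Bf$ and $q=Bw$. The network $H$ consists of $w$ disjoint identical \emph{lanes}. A lane has a source, $q$ copies $\Gamma_1,\dots,\Gamma_q$ of $\Gamma$ whose vertices are junctions, and $q$ lines $L_1,\dots,L_q$, each a directed path of $R$ readers. Write $x_j,y_j,x_j',y_j'$ for the terminals of $\Gamma_j$. We add the following arcs:
\begin{itemize}
\item from the source to $x_1$, and from $y_j'$ to $x_{j+1}$ for $j<q$;
\item from $y_j$ to the first reader of $L_j$, and from the last reader of $L_j$ to $x_j'$, for every $j$.
\end{itemize}
The market $\G(H)$ is in $\I_l$ and has $n\le wq(R+f)$ agents.

First suppose that the two disjoint paths exist. Then each lane has a path from its source through all of its readers. By Lemma \ref{lem:tour},
\[
\OPT(\G(H))\ge lwqR-w\ge lwqR\,(1-1/B).
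\]

Now suppose that they do not exist. We claim that a simple path from a source meets at most one line. The block $\Gamma_j\cup L_j$ can be entered only at $x_j$, and can be left only from $y'_j$ to the next block. So a path that meets $L_j$ and a later line passes through $x_j$, $y_j$, $L_j$, $x_j'$ and $y_j'$ in this order. It then contains the two disjoint paths in $\Gamma_j$, which is a contradiction.

Consider any execution. Readers have in-degree one, so Lemma \ref{lem:flow} gives $\outF(v)\le\inF(v)\le1$ for every vertex $v$ that is not a source, and $\outF(v)\le 1$ for the sources. Hence $F$ is always a vertex-disjoint union of cycles and of paths that start at sources, and a reader who holds a token is the last vertex of such a path. These paths can only be extended as $F$ grows. So all the readers of a lane who ever receive a token lie on one simple path from its source, and there are at most $R$ of them. Each of these readers receives at most $w$ tokens, and each agent receives at most one other item. Therefore
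\[
\OPT(\G(H))\le wq(R+f)+w^2R=wqR\,(1+2/B).
\]

The ratio between the two bounds is $l(B-1)/(B+2)$, which exceeds $\alpha$ when $B$ is a large enough constant. The market has $m=O(l^2B^2f)$ items and can be built in time polynomial in $l$, $B$ and $f$. This proves the first statement. For the second, take $B=4$ and $l=f^k$ for a constant $k$. The gap is then $l/2$ and $m=O(l^{2+1/k})$, so the gap exceeds $m^{1/2-\delta}$ when $k$ and $f$ are large enough.
\end{proof}

\section{Conclusion and Discussion}
The static mechanism of Oren and Roth never trades an item twice, and yet its worst-case guarantee is the best possible. Randomization and unlimited computation do not help a strategyproof mechanism, and ignoring incentives does not help an efficient algorithm. Better guarantees therefore require further assumptions on the market or further instruments, such as vouchers.

We leave two questions open. For randomized mechanisms with public supply sets and $l\ge3$, our results place the optimal ratio between $l-1$ and $l$. As a function of the number of items alone, the best polynomial-time ratio lies between $m^{1/2-\delta}$ and $m$, and we do not know the right exponent.

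\appendix
\section{Proof of Theorem \ref{thm:det}}\label{app}
We build a market in which a ratio below $l$ can be achieved only by giving some designated agent all of his $l-1$ demands. We then use his one spare demand against him. Put $w=l-1$ and $d=l-2\ge1$. Every agent below owns exactly one item.

\xhdr{The instance}
There are $w$ tokens. A \emph{ring} is a cyclic sequence of agents, each of whom demands the item of the next. The item of the first agent is the \emph{entry} of the ring. We define rings of each height recursively.
\begin{itemize}
\item A ring of height $0$ consists of $R\ge2$ readers, each of whom also demands all $w$ tokens.
\item A ring of height $i\ge1$ consists of four agents $b_1,c_1,b_2,c_2$. Each of the \emph{guards} $c_1,c_2$ also demands the entries of $d$ new rings of height $i-1$. These rings are his \emph{children}, and he is their \emph{parent}.
\end{itemize}
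A guard thus has $l-1$ demands. A \emph{lane} is a ring of height $h$ with all its descendants, together with a source, who owns a token, demands the entry of this ring and counts as its parent. Take $w$ lanes, one for each token. Each lane has $K=R(2d)^h$ readers.

Let $n_0$ be the number of agents so far. For each guard $c$ add a \emph{dormant path} of more than $\alpha ln_0$ agents. Each of them demands only the item of the next, and the last demands only the initial item of $c$. Call the resulting instance $\G$. It is in $\I_l$. Nobody demands the first item of a dormant path, so no agent on a dormant path ever trades in $\G$.

\begin{claim}\label{clm:tree-opt}
$\OPT(\G)\ge w(lK-1)$.
\end{claim}
\begin{proof}
We define the \emph{tour} of a ring, which is a list of pairs (agent, item). Go through the agents of the ring in order. For a guard $c$, first list, for each child $Q$, the pair ($c$, entry of $Q$) followed by the tour of $Q$. Then, for every kind of agent, list the pair consisting of him and the next item of his ring. The list of a lane is the pair (source, entry of the top ring) followed by the tour of the top ring.

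This list has two properties. First, the item in each pair but the last is either the initial item of the agent in the next pair, who appears there for the first time, or the item that this agent took in his previous pair. Second, only guards appear more than once, and a reader appears between any two appearances of the same guard.

Cut the list just before each reader, and consider the pieces in order, omitting the last. By the two properties, each piece becomes a cycle step when we add that the next reader takes the token held by the first agent of the piece. Execute corresponding pieces in all $w$ lanes, and after each such round let the $w$ new readers rotate their tokens $w-1$ times. Every reader receives $w$ tokens, and all but the last reader of each lane receive one more item.
\end{proof}

\begin{claim}\label{clm:tree-alg}
If every guard receives at most $d$ items in an execution $r$ of $\G$, then $|r|\le wK+w^2R(2d-1)^h+C$, where $C$ does not depend on $R$.
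\end{claim}
\begin{proof}
For a ring $Q$, let $\bar Q$ be the set of agents in $Q$ and its descendants. These agents can hold only tokens and items that were initially owned in $\bar Q$. Of the latter, only the entry of $Q$ can leave $\bar Q$, and only to the parent of $Q$. Counting items, some agent of $\bar Q$ holds a token if and only if the parent of $Q$ holds the entry of $Q$.

Call $Q$ \emph{opened} if this happens at some time, and let $V_i$ be the number of opened rings of height $i$. If a child of a guard is opened, then so is the ring of the guard. A guard who opens all his $d$ children receives nothing else. So he ends up holding the entry of a child, and there is a token below him at the end of $r$. There are at most $w$ such guards at each height. Hence $V_h\le w$ and $V_{i-1}\le2(d-1)V_i+w$, and by induction $V_0\le w(2d-1)^h$.

Only the $RV_0$ readers in opened rings receive tokens, at most $w$ each. Every reader receives at most one other item. The sources and the agents in rings of positive height contribute an amount that is bounded independently of $R$.
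\end{proof}

The ratio between the bounds of Claims \ref{clm:tree-opt} and \ref{clm:tree-alg} is
\[
\frac{l-1/K}{1+w\big(1-\frac1{2d}\big)^h+C/(wK)} .
\]
Choose $h$, and then $R$, so large that this exceeds $\alpha$. Then some guard $c$ receives all his $d+1=l-1$ demands in $A(\G)$.

\xhdr{The deviation}
Let $\G'\in\I_l$ be the instance in which $c$ also demands the first item $p$ of his dormant path. This path now forms a cycle with $c$, so $\OPT(\G')>\alpha ln_0$ and $|A(\G')|>ln_0$. The first $n_0$ agents receive at most $ln_0$ items, and the other dormant paths still cannot trade. So some agent on the dormant path of $c$ trades in $A(\G')$. The first cycle in which this happens contains the whole path. In it, $c$ receives $p$ and the last agent of the path receives the initial item of $c$.

This cycle must be the first trade of $c$. Otherwise his initial item would already have gone to the only other agent who demands it, namely his predecessor on the ring, who has a single demand and keeps it. After this cycle $c$ holds $p$, which nobody else demands, so he never trades again. Thus $c$ receives one item in $A(\G')$, whereas omitting $p$ from his report gives him $l-1$ items. \qed

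\end{document}
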